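\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\mathop{\rm Tr}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\gev}{\,{\rm GeV}}
\newcommand{\eps}{\epsilon}

\title{\bf A General Bound on Higgs Boson Gluon Fusion from Electroweak Baryogenesis with Coloured Scalars}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A light stop that makes the electroweak phase transition strongly first order also enhances Higgs boson production by gluon fusion. So far this correlation has been established numerically, one model at a time. We derive it as a closed-form inequality for any number of coloured scalars, with arbitrary representations, masses and mixing, whose Higgs portal matrix is non-negative. The derivation uses the full one-loop thermal potential. If the largest portal coupling is at most $Q=1,\,2,\,3$, the gluon fusion rate exceeds $1.49,\,1.36,\,1.25$ times its standard model value. At large $Q$ the bound on the coupling shift is optimal to within $10\%$. For transitions below $154\gev$ we also include left-right stop mixing and the leading two-loop QCD term, and we obtain a bound on the two-Higgs gluon coupling that holds for portal couplings of either sign.
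\end{abstract}

\section{Introduction}

Electroweak baryogenesis (EWBG) requires a strongly first-order electroweak phase transition, which the Standard Model (SM) does not provide. Loops of new scalars coupled to the Higgs field can supply one. The best known example is the light right-handed stop of the minimal supersymmetric SM (MSSM)~\cite{CNQW}. Menon and Morrissey~\cite{MM} observed that the coupling responsible for the transition also enters the amplitude for $gg\to h$. They found that the gluon fusion rate is two to four times the SM rate in the MSSM baryogenesis window. Higgs data were later used to exclude this window~\cite{CJM,KPRW}.

Several studies have carried the idea beyond the MSSM. Cohen, Morrissey and Pierce~\cite{CMP} considered one colour triplet, or two identical ones, with portal coupling $Q\lesssim1.8$. Using the two-loop potential at high temperature, they found an enhancement by at least a factor of $1.6$. They expected the correlation to persist for other representations, and left a treatment of mixing open. Katz and Perelstein~\cite{KP} kept the full one-loop thermal integrals and scanned $1\lesssim Q\lesssim3$ for one multiplet at a time. For a triplet they found a minimal shift of about $17\%$ in the Higgs-gluon coupling. Ref.~\cite{KPRW} scanned the two-stop system with supersymmetric couplings. On the other hand, Huang, Shu and Zhang~\cite{HSZ} showed that a second scalar with a negative portal coupling can cancel the shift while strengthening the transition.

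Each of these results concerns a model with a few parameters. They leave open whether many scalars, with different masses and couplings that mix them, could share the work of driving the transition and keep gluon fusion close to the SM.

In the present work we show that this cannot happen when the portal couplings are non-negative and of moderate size. A first-order transition requires the potential to be concave in $|H|^2$ somewhere. We bound the concavity that any set of coloured scalars can produce by the same trace that fixes their contribution to gluon fusion. For a single light triplet the resulting numbers are weaker than those of the dedicated studies above. What is gained is a bound that holds for every spectrum and every value of $Q$, with no scan.

Section~\ref{main} contains the bound and its derivation. In Section~\ref{ext} we treat stop mixing, two-loop QCD effects and couplings of either sign. We compare with LHC data in Section~\ref{lhc} and conclude in Section~\ref{concl}. Two appendices contain the SM estimates and the remaining elementary steps.

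\section{Gluon Fusion and the Phase Transition\label{main}}

We add to the SM any finite set of coloured scalars. They acquire no expectation values, and they are the only new fields with appreciable couplings to the Higgs doublet $H$. We normalize $v=174\gev$, take $m_h=125\gev$, and define
\begin{equation}
u=|H|^2/v^2,\qquad \tau=T^2/v^2 .
\end{equation}
Primes on functions of $u$ denote derivatives at fixed $\tau$.

The scalars fall into blocks of equal colour representation and electric charge. In units of $v^2$, the squared mass matrix of a block is
\begin{equation}
Z(u)=A+u\,\cQ,\qquad 0\le\cQ\le Q .
\label{mass}
\end{equation}
Here $A$ and the portal matrix $\cQ$ are Hermitian and need not commute, $A$ may have negative eigenvalues, and $Q$ is the largest portal eigenvalue among all blocks. We assume that the physical masses are at least $m_h/2$.

Each eigenvalue of a block describes $n$ real fields with colour Casimir $C_r$. Every coloured multiplet has $n\ge6$ and $C_r\ge4/3$, so the weight $w=nC_r/8$ obeys
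\begin{equation}
w\ge n/6\ge1 ,
\label{weight}
\end{equation}
with equality for a triplet. The quantity that controls gluon fusion is
\begin{equation}
\eps=\sum_{\rm blocks}w\,\Tr\left[\cQ\,Z(1)^{-1}\right].
\label{eps}
\end{equation}
For one triplet, $\eps$ is the fraction of its squared mass that comes from the Higgs field.

At leading order, each mass eigenstate contributes to the $hgg$ amplitude its diagonal term in Eq.~\eqref{eps}, divided by four and multiplied by the form factor $3(\arcsin^2\!\sqrt x-x)/x^2$ with $x=m_h^2/4m^2$~\cite{Djouadi}. This factor is at least one for $x\le1$. The top loop contributes $1.033$ in the same normalization. Neglecting light quarks, the rate relative to the SM therefore satisfies
\begin{equation}
\mu_{gg}=\kappa_g^2\ge(1+0.242\,\eps)^2 .
\label{rate}
\end{equation}

For the phase transition we use the ring-improved one-loop potential of Ref.~\cite{KP}, which includes loops of the top quark, the $W$ and $Z$, and the new scalars. Writing $U=(16\pi^2/3v^4)V$, it reads
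\begin{align}
U&=p_1u+p_2u^2+\sum\left(\pm\frac n6\right)\Tr\left[\tfrac12Z^2\left(\ln Z-\tfrac32\right)+f_\pm(Z+\Pi)\right],\label{pot}\\
f_\pm(z)&=16\tau^2\int_0^\infty dp\;p^2\ln\left(1\mp e^{-\sqrt{p^2+z/\tau}}\right).\nonumber
\end{align}
The upper signs refer to bosons. The constants $p_{1,2}$ are fixed at $T=0$ by $U'(1)=0$ and $U''(1)=8\pi^2m_h^2/3v^2=13.583$. The thermal mass matrices $\Pi$ of the new scalars may be any non-negative matrices independent of $u$. For the longitudinal gauge bosons we need only $\Pi\ge0.2\,\tau$, which the SM Debye masses already satisfy. The top quark and the transverse gauge bosons have $\Pi=0$. We consider field values $|H|<30v$.

A strongly first-order transition means that at some temperature
\begin{equation}
U(u_c)=U(0),\qquad U'(u_c)=0,\qquad u_c\ge0.405\,\tau .
\label{crit}
\end{equation}
The last condition is the usual $\phi_c/T_c\ge0.9$, with $\phi=\sqrt2|H|$.

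Our main result is that \emph{Eqs.~\eqref{mass}, \eqref{pot} and \eqref{crit} imply either $\eps\ge1$ or}
\begin{equation}
Q^2\ln\frac1{1-0.81\eps}+\min\left\{\frac{2Q\,\eps}{1-0.85\eps},\ \frac{8\,\eps^2}{(1-\eps)(1-0.7\eps)}\right\}\ \ge\ 10 .
\label{bound}
\end{equation}
The left side increases with both $Q$ and $\eps$. An upper limit on the portal coupling thus gives a lower limit on $\eps$ and on $\mu_{gg}$. These limits are listed in Table~\ref{tab}. The tachyonic stop of Ref.~\cite{MM} has $\eps>1$.

\begin{table}[t]
\centering
\begin{tabular}{ll|cccccc}
&$Q\le$&1&2&3&4&5&6\\ \hline
One loop&$\eps>$&0.92&0.69&0.50&0.41&0.34&0.27\\
&$\mu_{gg}>$&1.49&1.36&1.25&1.20&1.17&1.13\\ \hline
With two-loop QCD term&$\eps>$&0.79&0.55&0.41&0.33&0.27&0.21\\
&$\mu_{gg}>$&1.41&1.28&1.20&1.16&1.13&1.10
\end{tabular}
\caption{Lower limits from a strongly first-order transition. The last two rows include Eq.~\eqref{twoloop} and assume Eq.~\eqref{window}. Each entry can be checked by substitution in Eqs.~\eqref{rate} and \eqref{bound}.}
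\label{tab}
\end{table}

To derive Eq.~\eqref{bound}, suppose that $\eps<1$ and set $\rho=\eps/(1-\eps)$. Let $\eps_j$ be the eigenvalues of $\cQ Z(1)^{-1}$. By Eq.~\eqref{weight} they lie between $0$ and $\eps$, so $Z(u)=Z(1)-(1-u)\cQ$ is positive for all $u\ge0$. The eigenvalues of $\cQ Z(u)^{-1}$ are $\eps_j/[1-(1-u)\eps_j]$. For $u\le1$ it follows that
\begin{equation}
\sum w\Tr\left[\cQ Z^{-1}\right]\le E(u),\qquad
\sum w\Tr\left[(\cQ Z^{-1})^2\right]\le E(u)^2,
\label{traces}
\end{equation}
where $E(u)=\rho/(1+\rho u)$. The number of fields has now dropped out.

Integrating by parts, the first two conditions of Eq.~\eqref{crit} give
\begin{equation}
\langle U''\rangle=0,\qquad \langle F\rangle\equiv\frac2{u_c^2}\int_0^{u_c}du\;u\,F(u).
\label{sumrule}
\end{equation}
The same combination of conditions was used at high temperature in Ref.~\cite{HSZ}. We split $U=U_{\rm SM}+U_v+U_T$, where $U_v$ and $U_T$ are the vacuum and thermal parts due to the new scalars, with $U_v'(1)=U_v''(1)=0$.

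Consider the vacuum part first. In terms of $R=(s+Z)^{-1}$,
\begin{equation}
U_v'''=\sum\frac n6\int_0^\infty ds\;2s\,\Tr(R\cQ)^3\ \ge0 .
\label{third}
\end{equation}
Let $\psi$ be a unit eigenvector of $\cQ^{1/2}R\cQ^{1/2}$ and let $\chi=\cQ^{1/2}\psi$, so that $\|\chi\|^2\le Q$. H\"older's inequality gives $(\chi^\dagger R\chi)^3\le\|\chi\|^4\,\chi^\dagger R^3\chi$. Summing over eigenvectors,
\begin{equation}
\Tr(R\cQ)^3\le Q^2\Tr\left[\cQ R^3\right].
\label{cubic}
\end{equation}
Since $\int_0^\infty 2sR^3ds=Z^{-1}$, we have $U_v'''\le Q^2E(u)$ for $u\le1$. Integrating from $u$ to $1$,
\begin{equation}
-U_v''(u)\le Q^2\ln\frac{1+\rho}{1+\rho u}.
\label{vac}
\end{equation}

For the thermal part, define $k(z)=-f_+''(z)$. This function is positive and decreasing, and we show in Appendix~\ref{appa} that
\begin{equation}
k(z)\le2.5\,\tau/z,\qquad k(z)\le13.143\,\tau^2/z^2 .
\label{kbound}
\end{equation}
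Work in a basis where $\bar Z=Z+\Pi$ is diagonal with entries $z_i$. Second-order perturbation theory gives
\begin{equation}
-\partial_u^2\Tr f_+(\bar Z)=\sum_{ij}|\cQ_{ij}|^2\,k_{ij},
\label{second}
\end{equation}
where $k_{ij}$ is the mean of $k$ over the interval between $z_i$ and $z_j$. The mean of $1/z$ is at most $(1/z_i+1/z_j)/2$, and the mean of $1/z^2$ equals $1/z_iz_j$. Using also $\cQ^2\le Q\cQ$, we find
\begin{equation}
\sum_{ij}|\cQ_{ij}|^2k_{ij}\le
\begin{cases}
c\,Q\Tr[\cQ\bar Z^{-1}]&\text{if }k\le c/z,\\[2pt]
c\Tr[(\cQ\bar Z^{-1})^2]&\text{if }k\le c/z^2 .
\end{cases}
\label{lemma}
\end{equation}
Both traces can only grow when $\Pi$ is removed, because $\bar Z^{-1}\le Z^{-1}$. Thus for $u\le1$
\begin{equation}
-U_T''(u)\le\min\left\{2.5\,\tau QE(u),\ 13.143\,\tau^2E(u)^2\right\}.
\label{therm}
\end{equation}

We also need to know where the transition can occur. By Eq.~\eqref{third}, $U_v'$ is convex with a minimum of zero at $u=1$. The thermal slope $U_T'$ is non-negative because $f_+'>0$ and $\cQ\ge0$. Hence $U'(u_c)=0$ requires $U_{\rm SM}'(u_c)\le0$. In Appendix~\ref{appa} we show that this forces
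\begin{equation}
u_c\le1,\qquad \tau\le0.78\quad(T_c<154\gev),
\label{window}
\end{equation}
and that within this window
\begin{equation}
\langle U_{\rm SM}''\rangle\ge10.2-1.84\ln t,\qquad t\equiv\min\{u_c/u_0,\,1\},
\label{budget}
\end{equation}
where $u_0=0.405\times0.78=0.3159$. The new scalars must cancel this much convexity.

It remains to average Eqs.~\eqref{vac} and \eqref{therm}. We have $\langle\ln u\rangle=\ln u_c-\frac12$ and $\langle1/u\rangle=2/u_c$. The function $\ln(1+\rho u)$ is convex in $\ln u$, and $E$ is concave in $1/u$, so Jensen's inequality applies to both. Since $E^2$ is decreasing, $\langle E^2\rangle$ is at most its unweighted mean. Therefore
\begin{gather}
\langle\ln(1+\rho u)\rangle\ge\ln(1+e^{-1/2}\rho u_c),\nonumber\\
\langle E\rangle\le\frac{\rho}{1+\rho u_c/2},\qquad
\langle E^2\rangle\le\frac{\rho^2}{1+\rho u_c}.
\end{gather}
Now insert $u_c\ge u_0t$ and $\tau\le0.78\,t$. The resulting thermal bounds increase with $t$, so we may set $t=1$ in them. Eq.~\eqref{sumrule} then becomes
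\begin{equation}
10.2-1.84\ln t\le Q^2\ln\frac{1+\rho}{1+0.19\rho t}+\min\left\{\frac{2Q\rho}{1+0.15\rho},\ \frac{8\rho^2}{1+0.3\rho}\right\}.
\label{witht}
\end{equation}
We show in Appendix~\ref{appb} that, whatever the value of $t$, this implies that the right side at $t=1$ is at least $10$. Written in terms of $\eps$, that statement is Eq.~\eqref{bound}.

At large $Q$ the bound becomes $\eps\ge12.3/Q^2$. Its dependence on $Q$ is correct, and its coefficient cannot be raised by as much as $10\%$. To see this, take $N$ identical triplets with coupling $Q$ and squared mass $NQ^3v^2/13.5$, so that $\eps=13.5/Q^2$. As $N$ or $Q$ grows the thermal part vanishes exponentially, and
\begin{equation}
U\to U_{\rm SM}-\frac{13.5}{6}(1-u)^3 .
\label{six}
\end{equation}
This is the familiar $|H|^6$ mechanism~\cite{GSW,NP}. In Appendix~\ref{appb} we verify that it gives a transition satisfying Eq.~\eqref{crit}.

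\section{Stop Mixing, Two-Loop Terms and Cancellations\label{ext}}

The derivation extends in three directions. In each of them the new scalars can lower the slope of the potential, so the window of Eq.~\eqref{window} is no longer automatic. \emph{Throughout this section we assume it.} Eq.~\eqref{budget} then still holds.

We begin with left-right mixing. In addition to blocks of the form of Eq.~\eqref{mass}, allow any number of pairs with
\begin{equation}
Z=\begin{pmatrix}a_L+Q_Lu&X\sqrt u\\X\sqrt u&a_R+Q_Ru\end{pmatrix},\qquad 0\le Q_{L,R}\le Q,
\label{pair}
\end{equation}
and a common thermal mass for the two states. Suppose that the eigenvalues $z_1\le z_2$ do not decrease on $0\le u\le1$. For stops without $D$-terms this condition is $X_t^2\le|m_{Q_3}^2-m_{U_3}^2|$, which contains the small-mixing region of Ref.~\cite{MM} but places no hierarchy on the soft masses. A pair contributes $wD'(1)/D(1)$ to $\eps$, where $D=z_1z_2$. We claim that Eq.~\eqref{bound} is unchanged.

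Let $\alpha=z_1'$, $\beta=z_2'$, $\delta=\alpha\beta-Q_LQ_R$ and $R_i=(s+z_i)^{-1}$. The off-diagonal term has a negative expectation value in the lighter state, so $0\le\alpha\le Q$. Differentiating the trace and determinant of $Z$ gives $\alpha+\beta=Q_L+Q_R$ and $z_2''=-z_1''=2\delta/(z_2-z_1)$. In place of Eq.~\eqref{second} and $\Tr(R\cQ)^3$ we obtain
\begin{align}
-\partial_u^2\Tr f_+&=\alpha^2k_{11}+\beta^2k_{22}+2\delta\,k_{12},\label{p2}\\
\tfrac12\partial_u^3\ln\det(s+Z)&=\alpha^3R_1^3+\beta^3R_2^3+3\delta R_1R_2(\alpha R_1+\beta R_2).\label{p3}
\end{align}
If $\delta\ge0$, these are the expressions for a portal matrix with diagonal entries $\alpha,\beta$ and off-diagonal entry $\sqrt\delta$. Its eigenvalues are $Q_L$ and $Q_R$, so Eqs.~\eqref{cubic} and \eqref{lemma} apply.

If $\delta<0$, we use $k_{12}\ge k_{22}$ and $R_1\ge R_2$ in the terms containing $\delta$, together with
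\begin{align*}
\alpha^2+\beta^2+2\delta&=Q_L^2+Q_R^2\le Q(\alpha+\beta),\\
\alpha^3+\beta^3+3\delta(\alpha+\beta)&=Q_L^3+Q_R^3\le Q^2(\alpha+\beta).
\end{align*}
Eq.~\eqref{p2} is then at most $\alpha^2k_{11}+[Q\beta+\alpha(Q-\alpha)]k_{22}\le Q(\alpha k_{11}+\beta k_{22})$. It is also at most $\alpha^2k_{11}+\beta^2k_{22}$. In the same way, Eq.~\eqref{p3} is at most $Q^2(\alpha R_1^3+\beta R_2^3)$.

In both cases the earlier estimates hold with $\Tr[\cQ Z^{-1}]$ replaced by $D'/D$ and $\Tr[(\cQ Z^{-1})^2]$ by $(D'/D)^2$. Finally, $D$ is convex in $u$, so $D'(u)\le D'(1)$ and $D(u)\ge D(1)-(1-u)D'(1)$. This gives Eq.~\eqref{traces} and proves the claim.

Next we consider gluon exchange at two loops, which is known to strengthen the transition considerably~\cite{Espinosa,CP}. The term responsible is, at high temperature,
\begin{equation}
U_2=-g_s^2\,\tau\sum\frac{nC_r}6\Tr\left[\bar Z\ln\bar Z\right],
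\label{twoloop}
\end{equation}
up to terms linear in $u$. We add it for all of the scalars, with no Boltzmann suppression. It has the form of a thermal term with $k(z)=g_s^2C_r\tau/z$, and $nC_r/6=4w/3$. The first line of Eq.~\eqref{lemma} gives $-U_2''\le\frac43g_s^2\tau QE(u)$. For $g_s^2\le1.5$, the only change is to add $1.6\,Q\eps/(1-0.85\eps)$ to the left side of Eq.~\eqref{bound}. The last two rows of Table~\ref{tab} show the result. This is not a complete two-loop calculation, but it shows that this enhancement does not remove the bound.

Lastly, let $\cQ$ in Eq.~\eqref{mass} be any Hermitian matrix. Then $\eps$ can vanish, as in Ref.~\cite{HSZ}, but
\begin{equation}
\eta=\sum w\Tr\left[(\cQ Z(1)^{-1})^2\right]=\sum w\,\eps_j^2
\end{equation}
is free of cancellations. It is measured by the coupling of two Higgs bosons to gluons (see Ref.~\cite{GMNS} for the role of such sums in Higgs pair production). With $\hat h=h/\sqrt2v$, the low-energy theorem~\cite{KS} gives
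\begin{equation}
\mathcal L=\frac{\alpha_s}{12\pi}G_{\mu\nu}^aG^{a\mu\nu}\left(\kappa_g\hat h-\tfrac12\kappa_{gg}\hat h^2\right),\quad
\kappa_g=1+\frac\eps4,\quad\kappa_{gg}=1-\frac\eps4+\frac\eta2 .
\end{equation}
Thus $\kappa_g+\kappa_{gg}-2=\eta/2$ in the heavy-particle limit.

Suppose that $\eta<1$ and that all of the physical masses are at most $M$, and put $z_M=M^2/v^2$. Since $|\eps_j|\le\sqrt\eta$, the second inequality in Eq.~\eqref{traces} holds with $\eps$ replaced by $\sqrt\eta$. The second line of Eq.~\eqref{lemma} and the removal of $\Pi$ do not depend on the sign of $\cQ$. For the vacuum part, let $\nu_j(s)$ be the eigenvalues of $R^{1/2}\cQ R^{1/2}$ at $u=1$. Then
\begin{equation}
-U_v''(u)=\sum\frac n6\int_0^\infty ds\;s\sum_j\nu_j^2\left[\frac1{(1-(1-u)\nu_j)^2}-1\right].
\end{equation}
With $\theta=z_M/(s+z_M)$ we have $RZ\le\theta$, and hence $\sum w\nu_j^2\le\theta^2\eta$ and $\nu_j\le\theta\sqrt\eta$. The bracket increases with $\nu_j$. The integrand is therefore bounded by that of one triplet of mass $M$ and coupling $z_M\sqrt\eta$.

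It follows that Eq.~\eqref{bound} holds with $\eps\to\sqrt\eta$ and $Q\to z_M\sqrt\eta$, keeping only the second entry of the minimum. For example,
\begin{equation}
\eta>0.19\quad(M\le500\gev),\qquad \eta>0.044\quad(M\le1\,{\rm TeV}).
\end{equation}
These limits are independent of the signs and sizes of the couplings and of the number of fields.

Unrestricted trilinear mixing evades all of these bounds. Take a doublet and a singlet, both colour triplets, with the non-negative potential $|m\Phi_L+\sqrt Q\,H\Phi_R|^2+m^2|\Phi_R|^2$. With $z=m^2/v^2$, the mixed pair has $\det(s+Z)=(s+z)^2+Qsu$. Its determinant at $s=0$ is constant, so every low-energy coupling of Higgs bosons to gluons keeps its SM value. Nevertheless, $N$ heavy copies give
\begin{equation}
U_v'''\to N\int_0^\infty\frac{2Q^3s^4\,ds}{(s+z)^6}=\frac{2NQ^3}{5z}.
\end{equation}
Setting this equal to $13.5$ and taking $N$ large reproduces Eq.~\eqref{six}, and hence a strong transition in the one-loop potential. Here the lighter mass decreases with $u$, so the condition imposed below Eq.~\eqref{pair} cannot simply be dropped.

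\section{Prospects at the LHC\label{lhc}}

The ATLAS Run 2 combination finds a cross section of $46.7^{+2.9}_{-2.8}$~pb for gluon fusion together with the small $b\bar bh$ mode, to be compared with $44.8\pm2.6$~pb in the SM~\cite{ATLAS}. The ratio is $1.04\pm0.09$, which corresponds to $\mu_{gg}\lesssim1.2$ at one-sided $95\%$ confidence. This fit assumes SM branching fractions. A dedicated fit would have to allow for the change in $h\to\gamma\gamma$, which depends on the electric charges of the scalars, so we take the limit as indicative.

For $\mu_{gg}<1.2$, Eq.~\eqref{rate} gives $\eps<0.395$, and Eq.~\eqref{bound} then requires $Q>4.3$. This can be turned into a statement about masses alone. Since $\cQ\le\eps Z(1)$, the heaviest scalar has $M^2\ge Qv^2/\eps$. Therefore
\begin{equation}
\mu_{gg}<1.2\quad\Longrightarrow\quad Q>4.3\quad\text{and}\quad M>570\gev .
\end{equation}
With the two-loop term these become $Q>3.2$ and $M>490\gev$. No collection of lighter coloured scalars of the type in Eq.~\eqref{mass} can drive a strong transition, however numerous they are and however they decay. Because the bound concerns production, it can also be tested through the ratio of gluon fusion to vector boson fusion in a common final state. An invisible Higgs width, once proposed as a way to save the light stop~\cite{CNQW2}, cancels in that ratio.

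The couplings that survive are already large. Ref.~\cite{CMP} notes that $Q=4$ leads to a Landau pole near $1$~TeV. A future limit $\mu_{gg}<1.05$ would give $\eps<0.103$ and $Q>10.3$. This exceeds the tree-level unitarity limit $8\pi/\sqrt6$ from $HH^\dagger\to\Phi\Phi^\dagger$ for a weak-singlet triplet $\Phi$. The one-loop potential loses its accuracy well before that point, so such a measurement should be read as leaving no perturbative realization.

\section{Conclusions\label{concl}}

The link between a strong electroweak phase transition and enhanced gluon fusion, first found for the MSSM stop, holds for every set of coloured scalars with non-negative portal couplings. We have expressed it as a single inequality, Eq.~\eqref{bound}, which involves only the largest coupling and the low-energy Higgs-gluon amplitude. Within the ring-improved one-loop potential it requires $\mu_{gg}>1.25$ for $Q\le3$, and it is nearly optimal at large $Q$.

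For transitions in the window of Eq.~\eqref{window}, the bound survives left-right mixing that leaves the masses non-decreasing, and it is only moderately weakened by the leading two-loop QCD term. Portal couplings of opposite sign can hide the effect in single Higgs production, but they leave a minimum shift in the two-Higgs gluon coupling. Our analysis does not cover transitions through colour-breaking phases, transitions assisted by colourless fields, or higher-order corrections in $Q$.

\appendix

\section{Appendix: Thermal Functions and the SM Potential\label{appa}}

Put $r^2=z/\tau$. Expanding the logarithm in $f_\pm$ gives
\begin{equation}
-f_+''=S(r)=4\sum_{j\ge1}K_0(jr),\qquad f_-''=S_F(r)=S(r)-2S(2r).
\end{equation}
The integral representations show that $S$, $S_F$ and $\pm f_\pm'$ are positive and increase with $\tau$ at fixed $z$. Also $f_+'(0)=-2f_-'(0)=4\pi^2\tau/3$. The Matsubara representations are~\cite{GR}
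\begin{align}
S&=\frac{2\pi}r+\ln\frac{r^2}{a_B}-4\pi\sum_{l\ge1}\left[\frac1{2\pi l}-\frac1{\sqrt{4\pi^2l^2+r^2}}\right],\\
S_F&=\ln\frac{a_F}{r^2}+4\pi\sum_{l\ \rm odd}\left[\frac1{\pi l}-\frac1{\sqrt{\pi^2l^2+r^2}}\right],
\end{align}
with $a_B=16a_F=16\pi^2e^{-2\gamma_E}$ and $l$ positive. Each bracket has the form $1/\omega-1/\sqrt{\omega^2+r^2}$ and lies between $0$ and $r^2/2\omega^3$. With $b=\zeta(3)/4\pi^2$, this gives
\begin{equation}
-br^2\le S-\frac{2\pi}r-\ln\frac{r^2}{a_B}\le0,\qquad
0\le S_F-\ln\frac{a_F}{r^2}\le7br^2 .
\label{sb}
\end{equation}

In particular $r^2S\le2\pi r+r^2\ln(r^2/a_B)$. On $(0,2]$ the right side has a single local maximum, equal to $2.46$ near $r=1.47$, and its value at $r=2$ is below $2.49$. For $r\ge2$ each term $r^2K_0(jr)$ decreases, because $K_1>K_0$. Hence $r^2S\le2.5$. From $K_0(r)\le\sqrt{\pi/2r}\,e^{-r}$ we also get
\begin{equation}
r^4S\le4\zeta(4)\sqrt{\pi/2}\,(3.5/e)^{3.5}<13.143 .
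\end{equation}
This proves Eq.~\eqref{kbound}.

We take $m_t=172.5\gev$, $m_W=80.4\gev$ and $m_Z=91.2\gev$. Let $z_i=m_i^2/v^2$ and $g_p=(2z_W^p+z_Z^p)/6$, so that
\[
z_t=0.98283,\qquad g_1=0.11696,\qquad g_{3/2}=0.05688,\qquad g_2=0.02777 .
\]
Write $U_{\rm SM}=U_0+U_L$, where $U_L$ is the thermal part due to the longitudinal gauge bosons. Its slope lies between $0$ and $4\pi^2g_1\tau/3$. Eq.~\eqref{second} gives $0\le-U_L''\le g_2S(\sqrt{0.2})<0.238$. For the rest,
\begin{align}
U_0''&=13.583-(2z_t^2-3g_2)\ln u-2z_t^2S_F(r_t)\nonumber\\
&\quad-\tfrac13\left[2z_W^2S(r_W)+z_Z^2S(r_Z)\right],\\
U_0'(0)&=-13.583-2z_t^2+3g_2+\tfrac{4\pi^2}3(z_t+2g_1)\tau\nonumber\\
&=-15.431+16.012\,\tau,\label{slope0}
\end{align}
where $r_i^2=z_iu/\tau$. Inserting Eq.~\eqref{sb}, and replacing $z_W$ by $z_Z$ inside the logarithm, we find for $u,\tau\le1$
\begin{equation}
U_0''\ge11.64-1.876\ln\tau-0.405\frac u\tau-0.715\sqrt{\frac\tau u}+0.028\ln u .
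\label{low}
\end{equation}
The opposite bounds in Eq.~\eqref{sb} give, for $u\le0.405\,\tau$ and $\tau\le1$,
\begin{equation}
U_{\rm SM}''\le11.66-1.877\ln\tau-0.714\sqrt{\tau/u}\,.
\label{up}
\end{equation}

We can now prove Eq.~\eqref{window}. Thermal terms only raise the slope, and at $T=0$ we have $U_{\rm SM}''=13.583-1.849\ln u>0$ for $u<900$. Thus $U_{\rm SM}'>0$ for $u>1$. At $\tau=0.78$, integrating Eq.~\eqref{low} from the origin gives
\begin{equation}
U_0'\ge-2.943+12.106\,u-0.26\,u^2-1.263\sqrt u+0.028\,(u\ln u-u).
\label{slope}
\end{equation}
The right side exceeds $0.12$ at $u_0$ and increases on $[u_0,1]$. If $\tau$ were larger than $0.78$, then $u_c>u_0$ by Eq.~\eqref{crit}. Since $U_0'$ increases with $\tau$, we would have $U_{\rm SM}'(u_c)>0$, which is excluded.

For Eq.~\eqref{budget}, note that $U_0''$ decreases with $\tau$, so we may evaluate it at $\tau=0.78\,t$. Average Eq.~\eqref{low} using $\langle u\rangle=2u_c/3$ and $\langle u^{-1/2}\rangle=4/(3\sqrt{u_c})$, and include $U_L''$. For $u_c\le u_0$ this gives
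\begin{equation}
\langle U_{\rm SM}''\rangle\ge12.106-0.110-1.499-0.047-0.238-1.848\ln t .
\end{equation}
The constant exceeds $10.2$. For $u_c=\sigma u_0\le1$ with $\sigma>1$, the second and third terms become $-0.110\,\sigma-1.499/\sqrt\sigma$. This expression increases throughout the allowed range $\sigma<3.2$, so the bound $10.2$ still holds.

\section{Appendix: Final Step and Optimality of the Bound\label{appb}}

Let $B(t)$ denote the right side of Eq.~\eqref{witht}. We show that $B(1)\ge10$. The argument applies separately to each entry of the minimum, and it is unaffected by adding the positive two-loop term. We have
\begin{equation}
B(t)-B(1)=Q^2\ln\frac{1+0.19\rho}{1+0.19\rho t}\le Q^2\min\{-\ln t,\ 0.19\rho(1-t)\}.
\end{equation}
If $Q^2\le1.84$, the first estimate gives $B(1)\ge10.2$. If $Q^2\rho\le14.5$, the second gives $B(1)\ge10.2-[2.76(1-t)+1.84\ln t]$. The bracket is largest at $t=2/3$, where it is below $0.18$.

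In the remaining case we show directly that $B(1)>10$. Since $B(1)$ increases with $\rho$, we may lower $\rho$ until $Q^2\rho=14.5$, at which point $\rho<8$. The inequality $\ln(x/y)\ge2(x-y)/(x+y)$ for $x\ge y$ bounds the logarithmic term below by $11.7/(1+0.6\rho)$.

With the second entry of the minimum, $B(1)\ge(11.7+8\rho^2)/(1+0.6\rho)$. This exceeds $10$ because $8\rho^2-6\rho+1.7$ has no real root. The first entry is at least $7.6\sqrt\rho/(1+0.15\rho)$. For $\rho\le1$ it gives $B(1)\ge(11.7+6\rho)/(1+0.6\rho)>10$. For $1\le\rho\le8$ it gives $(1+0.15\rho)B(1)\ge4.4+7.6\sqrt\rho$. This concave function exceeds $10+1.5\rho$ at both endpoints, and so throughout the interval.

We turn to the potential of Eq.~\eqref{six}. Define $G(u)=[U(u)-U(0)]/u$ on $[0,1]$. Then $G(0)=U'(0)$ and $G'(u)=\frac12\langle U''\rangle$, with the average taken up to $u$. At $\tau=0.78$, Eq.~\eqref{slope} gives $U'\ge3.7-1.4u-1.3\sqrt u>0$. At $\tau=0.49$, Eq.~\eqref{slope0} and the bound on $U_L'$ give $U'(0)\le-8.68+17.56\,\tau<0$. There is therefore a largest $\tau_c$ between these values at which the minimum of $G$ is zero.

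For $u\le0.405\,\tau$, Eq.~\eqref{up} implies
\begin{equation}
2G'(u)\le-3.335-1.877\ln\tau+3.645\,\tau .
\end{equation}
The right side is convex in $\tau$ and is negative at $0.49$ and at $0.78$. The minimum of $G$ at $\tau_c$ thus lies at some $u_c\ge0.405\,\tau_c$. It is not at $u=1$, because $U'(1)>0$. Hence $G(u_c)=G'(u_c)=0$, which is Eq.~\eqref{crit}. The inequalities used are strict, so the conclusion also holds for sufficiently heavy scalars of finite mass.

\end{document}
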